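# COUNTING HOLOMORPHIC MAPS OF ARBITRARY DEGREE FROM ELLIPTIC CURVES TO GRASSMANNIANS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The number of holomorphic maps from a fixed elliptic curve to $G(r,k)$ which send given points into general Schubert varieties is determined for every $r$ and $k$, every degree, and all Schubert conditions of the expected total codimension. The number is an actual count, not a virtual one. It is the sum of the Vafa–Intriligator number and $r$ explicit residues, which vanish in large degree. The proof degenerates the curve to a nodal one and computes there by means of complete collineations.

## 1. Introduction

In [B-D-W] Bertram, Daskalopoulos and Wentworth defined intersection numbers on the space of holomorphic maps from a Riemann surface to a Grassmannian. Their Theorem 1.7 evaluates these numbers for maps of sufficiently large degree from an elliptic curve to $G(2,k)$, and confirms in that case the formula of Vafa and Intriligator [I]. The formula was later proved for all genera and all Grassmannians ([Be], [S-T]), and it holds in every degree as a statement about virtual classes [M-O].

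In large degree the formula counts maps (see [Be], [L-P]). In small degree it need not, because the compactified spaces of maps have extra components. The actual numbers have been studied for projective space in [C-P-S], [F-L] and [L]. In the last of these Lian finds them, in all genera and degrees, for point conditions on $\mathbb P^{k-1}$ and for arbitrary linear conditions on $\mathbb P^2$. We know of no corresponding formula for other Grassmannians. In this paper we shall give one in genus one, with no restriction on the Grassmannian, the degree, or the type of the Schubert conditions.

To fix notation, let $V=\mathbb C^k$ and $G=G(r,k)$, where $0<r<k$, and let $S\subset V\otimes\mathcal O_G$ be the tautological bundle. A partition $\lambda$ with at most $r$ parts, each at most $k-r$, determines a Schubert variety $\Omega_\lambda$. Its class is the Schur polynomial $s_\lambda$ in the Chern roots of $S^*$. Let $C$ be a smooth curve of genus one with distinct points $p_1,\dots,p_n$. We consider maps $f:C\to G$ of degree $d\ge1$ satisfying

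$$f(p_i)\in\Omega_{\lambda^i}\quad(i=1,\dots,n),\qquad\text{where }\ \sum_i|\lambda^i|=kd,\tag{1.1}$$

the Schubert varieties being in general position. Let $N_d=N_d^{r,k}(\lambda^1,\dots,\lambda^n)$ be the number of solutions for which the planes $f(p)$, $p\in C$, have no nonzero vector in common. We shall see that these numbers are finite and account for all isolated solutions.

The formula for $N_d$ has one term for each $a=0,\dots,r$. Put $c=r-a$, and take variables $x_1,\dots,x_r$ and $y_1,\dots,y_r$ subject to

$$y_l=x_l\qquad\text{for }l\le c.$$

Write $\delta_j=x_j-y_j$ and $\delta_0=0$, and set

$$\operatorname{Bez}=\det\left(\frac{x_l^k-y_m^k}{x_l-y_m}\right)_{l,m=1}^r,\qquad \mathfrak d_a=\prod_{j>c}(\delta_j-\delta_{j-1}).\tag{1.2}$$

The entries of the determinant are read as polynomials. The sign $\oint$ will always include a factor $dw/2\pi i$ for each variable $w$ of integration, and $[q^d]$ denotes the coefficient of $q^d$ in a power series. For each partition define

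$$\Phi_\lambda=\det\left(\oint_{|w|=1}w^{\lambda_m+r-m}\left(\frac1{\prod_{l\ge j}(w-x_l)}-\frac{q\,w^{-k}}{\prod_{l\ge j}(w-y_l)}\right)\right)_{m,j=1}^r.\tag{1.3}$$

Finally, let

$$T_a=\frac{(-1)^{(r-1)d}}{a!\,c!}\sum_{\sigma\in S_a}\oint\,[q^d]\;\frac{\operatorname{Bez}\cdot\prod_{i=1}^n\Phi_{\lambda^i}}{\displaystyle\mathfrak d_a\prod_{j>c}x_j^k\ \prod_{l\le c}\Bigl(x_l^k-q\prod_{j>c}\frac{x_l-x_j}{x_l-y_j}\Bigr)}.\tag{1.4}$$

Here the integral is over the torus $|x_1|=\dots=|x_r|=\frac12$, $|y_{c+j}|=R^{\sigma(j)}$, with $R$ large. Each summand is thus one coefficient of an explicit Laurent series. The first term is the Vafa–Intriligator number

$$T_0=(-1)^{(r-1)d}\sum_\zeta\ \prod_{i=1}^n s_{\lambda^i}(\zeta),\tag{1.5}$$

where $\zeta$ runs over the $r$-element sets of $k$-th roots of unity (see §5.2). We shall prove

**Theorem 1.6.** *Let $C$ be any smooth curve of genus one, with any distinct points $p_i$.*

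*(i) If $d\le r$ then $N_d=0$. If $d>r$ then*
$$N_d=T_0+T_1+\dots+T_r.$$

*(ii) If $d\ge k$, then (1.1) has exactly $N_d$ solutions. If $d<k$, it has exactly $N_d^{r,k}(\lambda)+N_d^{k-r,k}(\lambda')$ isolated solutions, where $\lambda'$ denotes the list of conjugate partitions. All isolated solutions are reduced.*

For the classes $X_1=c_1(S^*)$ and $X_2=c_2(S^*)$ on $G(2,k)$ the residues can be evaluated. This gives Theorem 1.7 of [B-D-W] as a count of maps in every degree.

**Theorem 1.7.** *Let $r=2$, $k\ge4$ and $d\ge3$. For $kd-2m$ conditions of class $X_1$ and $m$ conditions of class $X_2$,*

$$\begin{aligned}N_d={}&(-1)^{d+1}\Bigl(k\,2^{kd-2m-1}-\frac{k^2}2\sum_{p\in\mathbb Z}\binom{kd-2m}{kp-m}\Bigr)\\&-[x^{k-1-m}]\,(1+x)^{kd-2m}(1-x)^{d-1}\sum_{j=0}^{k-d-1}x^j\Bigl\{k(j+1)(1-x)\binom{k-2-j}{d-1}-\binom{k-1-j}{d}\Bigr\}.\end{aligned}$$

The first line is the number found in [B-D-W]. For maps of degree three to $G(2,5)$ with fifteen hyperplane conditions it is $6820$, whereas the number of isolated solutions is $2980$. For other Schubert conditions the corrections can be nonzero even when $d\ge k$. For example, there are $4$ maps of degree four to $G(2,4)$ with prescribed general values at four points, although $T_0=6$.

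In §2 we express $N_d$ as an integral over the closure of the graph of the evaluation map. In §3 we show that this integral does not change when $C$ acquires a node. On the nodal curve the problem becomes linear algebra, which is solved in §4. In §5 we move contours to reach (1.4), and we work out the examples.

Several of the ideas come from earlier work. Complete collineations were brought into fixed-domain curve counting by Lian [L], who applies them to the linear series; here they are applied to an auxiliary $r\times r$ matrix. The degeneration of the diagonal in §4.2 is Brion's [Bn2]. Replacing a space of sections by its limit is the basis of the theory of reduced invariants ([V-Z], [C-M-M-P]). For equivariant classes of orbit closures in spaces of matrices, compare [B-F]. The argument of §3 uses the triviality of the canonical bundle, and we obtain no result in higher genus.

## 2. Maps from an elliptic curve

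Let $\mathcal M$ be the scheme of maps $C\to G$ of degree $d$. Its structure was studied by Bruguières [Br], and we prove the little that we need. For $f\in\mathcal M$ put $E=f^*S^*$ and $F=f^*(V/S)$, and let

$$\alpha=h^0(E^*),\qquad\beta=h^0(F^*)=\dim\ker\bigl(V^*\to H^0(E)\bigr).$$

Thus $\alpha$ is the dimension of the intersection of the planes $f(p)$, and $\beta$ is the codimension of their span. The duality $G(r,k)\simeq G(k-r,k)$ interchanges $\alpha$ and $\beta$, and conjugates partitions.

Let $\mathcal M^\circ$ be the open set where $\alpha=0$. There $H^1(E)=0$, hence $H^1(E\otimes F)=0$, and so $\mathcal M^\circ$ is smooth of dimension $\chi(E\otimes F)=kd$. It is open in the vector bundle with fiber $\operatorname{Hom}(V^*,H^0(E))$ over the irreducible stack of bundles with $H^1(E)=0$. Hence it is irreducible or empty.

A globally generated bundle of rank $r$ and positive degree has more than $r$ independent sections, so $\mathcal M^\circ$ is empty for $d\le r$. For $d>r$ a semistable bundle is globally generated, and is then generated by $r+1$ general sections. So $\mathcal M^\circ$ is nonempty in that case.

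Let $\Gamma$ be the closure of the graph of the evaluation map $\mathcal M^\circ\to G^n$ in the product of the Quot scheme with $G^n$. By Kleiman's transversality theorem [Kl] for the action of $GL(V)^n$ on $G^n$, the solutions of (1.1) in $\mathcal M^\circ$ are finite in number and reduced, and the boundary of $\Gamma$ contributes nothing. Therefore

$$N_d=\int_\Gamma s_{\lambda^1}\otimes\dots\otimes s_{\lambda^n}.\tag{2.1}$$

**Lemma 2.2.** *If $\alpha\beta>0$ at the general point of a component of $\mathcal M$, then $d<k$ and that component has dimension greater than $kd$.*

*Proof.* Let $f$ be a general point of the component, so that $\alpha$ and $\beta$ are constant near $f$ in $\mathcal M$. Let $V_1\subset V_2$ be the intersection and the span of the planes $f(p)$, and put $k'=k-\alpha-\beta$. Then $f$ is a map to $G(r-\alpha,V_2/V_1)$ for which both invariants vanish. In particular $k'\le d$.

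The map $V^*\to H^0(E)$ has nonzero kernel and rank $\alpha+k'$, and $h^0(E)=\alpha+d$. If $k'<d$, a small perturbation of it with $E$ fixed would lower $\beta$. Hence $d=k'<k$. Varying both the flag $V_1\subset V_2$ and the map to $G(r-\alpha,V_2/V_1)$ gives a family through $f$ of dimension

$$\alpha\beta+(\alpha+\beta)k'+k'd=\alpha\beta+kd.\qquad\square$$

*Proof of Theorem 1.6 (ii).* No solution on a component of dimension greater than $kd$ is isolated. By the lemma, the remaining components are the closures of $\{\alpha=0\}$ and $\{\beta=0\}$. By Kleiman's theorem, the solutions on them are reduced and lie in any dense open subset given in advance.

If $d\ge k$, then $\beta=0$ at a general point of $\mathcal M^\circ$. The two closures therefore coincide, and there is no other component. If $d<k$, then $\alpha=0$ forces $\beta\ge k-d$, so the two open sets are disjoint. $\square$

From now on $d>r$. Adding marked points with empty partitions does not change $N_d$, so we also assume $n>d$. This assumption will be removed at the end of §5.1.

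## 3. Degeneration to a nodal curve

In this section $C$ is an irreducible curve of arithmetic genus one, either smooth or with one node. The $p_i$ are distinct smooth points, and $D=\sum p_i$. The dualizing sheaf $\omega$ is trivial.

Let $\mathcal Q(C)$ be the Quot scheme of subsheaves $\mathcal S\subset V\otimes\mathcal O_C$ of rank $r$ with $\chi(\mathcal S)=-d$. Let $\mathcal Q^\circ(C)$ be the open set where $\mathcal S$ is locally free, $H^0(\mathcal S)=0$, and each fiber $\mathcal S_{p_i}$ injects into $V$. The obstruction space $H^1(\mathcal S^*\otimes(V/\mathcal S))$ vanishes there. Hence $\mathcal Q^\circ(C)$ is smooth of dimension $kd$, and in a family of curves it is smooth over the base.

Let $\Gamma(C)\subset\mathcal Q(C)\times G^n$ be the closure of the graph of $\mathcal S\mapsto(\mathcal S_{p_i})_i$ over $\mathcal Q^\circ(C)$. For smooth $C$ the variety $\mathcal Q^\circ(C)$ is irreducible, for the same reason as $\mathcal M^\circ$, so $\Gamma(C)$ is the variety $\Gamma$ of (2.1).

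**Proposition 3.1.** *The image of $[\Gamma(C)]$ in $H_{2kd}(G^n)$ does not depend on $(C,p_1,\dots,p_n)$.*

We first make an observation. For $\mathcal S\in\mathcal Q(C)$ there is no nonzero map $\mathcal S\to\mathcal O(-D)$. Indeed, its image would have $\chi\le-n$, and its kernel, being a subsheaf of a trivial bundle, would have $\chi\le0$. This contradicts $n>d$. By Serre duality $H^1(\mathcal S\otimes\omega(D))=0$.

For any torsion-free sheaf with this vanishing put $H(\mathcal S)=H^0(\mathcal S\otimes\omega(D))$. Applying $\operatorname{Hom}(\mathcal S,\cdot)$ to $0\to\mathcal O(-D)\to\mathcal O\to\mathcal O_D\to0$ gives an exact sequence

$$0\longrightarrow\operatorname{Hom}(\mathcal S,\mathcal O)\longrightarrow\bigoplus_i\mathcal S_{p_i}^*\longrightarrow H(\mathcal S)^*,\tag{3.2}$$

in which the last map is the pairing with residues. In a flat family the spaces $H(\mathcal S)$ form a vector bundle, and (3.2) holds over the base by relative duality.

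*Proof of Proposition 3.1.* Pointed Weierstrass cubics form an irreducible variety, so any two of our curves are fibers of a family over a smooth connected curve. Let $\mathcal G$ be the closure of the graph over the relative $\mathcal Q^\circ$. It is proper and flat over the base, and its fibers are reduced along $\mathcal Q^\circ$. It therefore suffices to show, for each member $C_0$ of the family, that every point of $\mathcal G$ over $C_0$ lies in $\Gamma(C_0)$.

Such a point is the value at $s=0$ of a holomorphic disc $(C_s,\mathcal S_s,L_1(s),\dots,L_n(s))$ which lies in the graph for $s\ne0$. We shall construct a second disc with the same center over the fixed curve $C_0$.

*Step 1: the residues.* Identify the planes $L_i(s)$ with fixed spaces $L_i$, and put $L=\bigoplus L_i$. At $p_i$ the inclusion of $\mathcal S_s$ factors as

$$(\mathcal S_s)_{p_i}\xrightarrow{\ \gamma_i(s)\ }L_i\xrightarrow{\ \iota_i(s)\ }V,$$

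where $\iota_i(s)$ is always injective and $\gamma_i(s)$ is invertible for $s\neq0$. Define

$$\mu_s:H(\mathcal S_s)\to L,\qquad\xi\mapsto(\gamma_i(s)\operatorname{res}_{p_i}\xi)_i.$$

For $s\ne0$ this map is injective, since $H^0(\mathcal S_s)=0$. Let $\Pi\subset L$ be the limit of its image as $s\to0$. By (3.2), the map $\iota(s)=\sum\iota_i(s)$ kills the image of $\mu_s$. Hence $\iota(0)$ kills $\Pi$.

Let $K=\ker\mu_0$, and choose decompositions $H(\mathcal S_0)=K\oplus H'$ and $L=\mu_0(H')\oplus L'$. The spaces $K_s=\mu_s^{-1}(L')$ form a subbundle with $K_0=K$, and

$$\Pi=\mu_0(H')\oplus\lim_{s\to0}\mu_s(K_s).\tag{3.3}$$

Trivializing this subbundle gives maps $\xi_s:K\otimes\mathcal O\to\mathcal S_s\otimes\omega(D)$. Let $\rho_i(s)$ be the residue of $\xi_s$ at $p_i$.

An element of $K$, viewed as a section of $V\otimes\omega(D)$, has zero residues. It therefore lies in $V\otimes H^0(\omega)\simeq V$. It follows that $\xi_0$ has rank $\dim K$ at a general point of $C_0$. This is the place where genus one is essential.

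*Step 2: reproducing the residues on $C_0$.* There is a flat family $\mathcal S'_s$ on $C_0$ with $\mathcal S'_0=\mathcal S_0$ which is locally free for $s\ne0$. Indeed, near a node $\mathcal S_0$ is a sum of copies of $\mathcal O$ and of the ideal of the node [Se, Part 8], and we may replace the latter by the ideal of a nearby smooth point. Since the $H(\mathcal S'_s)$ form a vector bundle, $\xi_0$ extends to maps $\xi'_s:K\otimes\mathcal O\to\mathcal S'_s\otimes\omega(D)$.

Trivialize $\mathcal S'_s$ near $p_i$, and trivialize $(\mathcal S_s)_{p_i}$ so that the two trivializations agree at $s=0$. In a coordinate $z$ centered at $p_i$ write $\xi'_s=M_s(z)\,dz/z$. On a small annulus around $p_i$ the matrix $M_0$ has a nowhere vanishing maximal minor. For small $s$ the matrix $M_s$ therefore has a holomorphic left inverse $M_s^-$ there. Put

$$\widetilde M_s=M_s+\rho_i(s)-M_s(0),\qquad g_s=1+(\widetilde M_s-M_s)M_s^-.$$

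Then $g_0=1$ and $g_sM_s=\widetilde M_s$.

Reglue $\mathcal S'_s$ by $g_s$ along the annulus, for each $i$. We obtain a flat family $\mathcal S''_s$ on $C_0$ with $\mathcal S''_0=\mathcal S_0$, locally free for $s\ne0$. It carries maps $\xi''_s:K\otimes\mathcal O\to\mathcal S''_s\otimes\omega(D)$ which extend $\xi_0$ and have residues exactly $\rho_i(s)$.

*Step 3: the embedding.* Define $\mu''_s:H(\mathcal S''_s)\to L$ using the same matrices $\gamma_i(s)$. Then $\mu''_s(\xi''_sK)=\mu_s(K_s)$. If $H'$ is extended to a subbundle, its image under $\mu''_s$ tends to $\mu_0(H')$. By (3.3), $\mu''_s$ is injective for small $s\ne0$, and its image tends to $\Pi$. In particular $H^0(\mathcal S''_s)=0$ for such $s$.

We may now choose $\iota''(s):L\to V$, holomorphic in $s$, which kills this image and equals $\iota(0)$ at $s=0$. By (3.2) there is a unique family of maps $\mathcal S''_s\to V\otimes\mathcal O$ with values $\iota''_i(s)\gamma_i(s)$ at the $p_i$. At $s=0$ it is the given inclusion, so it is injective for small $s$. For $s\ne0$ it defines a point of $\mathcal Q^\circ(C_0)$ whose planes $\iota''_i(s)L_i$ tend to $L_i(0)$. This is the required disc. $\square$

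## 4. Framed bundles on the nodal curve

### §4.1 A projective model

Let $C$ be $\mathbb P^1$, with coordinate $z$, and with $0$ and $\infty$ identified. Thus $p_i\in\mathbb C^*$. Put $W_i=\mathbb C^r$ and $W=\bigoplus W_i$. We work equivariantly for $\prod GL(W_i)$, and write $w_i=(w_{i1},\dots,w_{ir})$ for the weights of its maximal torus on $W_i$.

The variety $G^n$ is the quotient by this group of the open subset of $\operatorname{Hom}(V^*,W)$ on which every $V^*\to W_i$ is onto. A polynomial symmetric in each $w_i$ thus defines a class on $G^n$, with $w_i$ the Chern roots of $S^*$ on the $i$-th factor.

A general bundle $E$ of rank $r$ and degree $d$ on $C$ pulls back to the balanced bundle $\widetilde E$ on $\mathbb P^1$. Since $r<d<n$, we have $H^1(\widetilde E(-2))=0$ and $H^0(\widetilde E(-D))=0$. A *framing* is a set of isomorphisms $\widetilde E_{p_i}\simeq W_i$. It embeds in $W$ the spaces

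$$\Lambda_-=H^0(\widetilde E(-2\infty))\ \subset\ \Lambda_0=H^0(\widetilde E(-\infty))\ \subset\ \Lambda_+=H^0(\widetilde E),$$

of dimensions $d-r$, $d$ and $d+r$. Let $Y$ be the closure of the set of these flags.

Let $\theta\in GL(W)$ act on $W_i$ by the scalar $p_i$. It corresponds to multiplication by $z$. Because $\Lambda_+$ injects into $W$, the induced map $\bar\theta:\Lambda_0\to W/\Lambda_0$ has kernel $\Lambda_-$ and image $\Lambda_+/\Lambda_0$. Moreover, $\widetilde E(-\infty)$ is the cokernel of $\theta-z:\Lambda_-\otimes\mathcal O(-1)\to\Lambda_0\otimes\mathcal O$, and the framing is induced by the maps $\Lambda_0\to W_i$. So $\Lambda_0$ determines the framed bundle. The group $\operatorname{Aut}\widetilde E$ has dimension $r^2$ and acts freely on framings. Hence $Y$ is irreducible of dimension $(n-1)r^2$.

Now $\theta\Lambda_-$ consists of the sections vanishing at both $0$ and $\infty$, so $\Lambda_+/\theta\Lambda_-=\widetilde E_0\oplus\widetilde E_\infty$. A gluing of these two fibers is a general $r$-plane in this space, and $H^0(E)$ is the preimage of that plane. Therefore the Grassmann bundle

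$$\widehat Y=\{\theta\Lambda_-\subset\Lambda\subset\Lambda_+,\ \dim\Lambda=d\}\longrightarrow Y$$

is a projective birational model of the space of framed bundles on $C$, and $\Lambda$ extends the bundle $H^0(E)$.

The total space of $\operatorname{Hom}(V^*,\Lambda)$ is then birational to the bundle of framings over $\mathcal Q^\circ(C)$, and it maps properly to $\operatorname{Hom}(V^*,W)$. Consequently the image of $[\Gamma(C)]$ in $G^n$ is represented by the polynomial $Z=\int_{\widehat Y}e(W/\Lambda)^k$, where $e$ is the equivariant Euler class. By (2.1) and Proposition 3.1,

$$N_d=\int_{G^n}Z\prod_i s_{\lambda^i}(w_i).\tag{4.1}$$

Let $y$ and $x$ be the Chern roots of $U=\Lambda_0/\Lambda_-$ and $U'=\Lambda_+/\Lambda_0$. In this section all $2r$ variables are independent. Since $\theta\Lambda_-\simeq\Lambda_-$, integration over the fibers of $\widehat Y\to Y$ gives

$$Z=\int_Y e(W/\Lambda_+)^k\,\kappa,\qquad \kappa=s_{(k-r)^r}(x,y).\tag{4.2}$$

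Put $\Delta(x)=\prod_{l<j}(x_j-x_l)$ and $\epsilon=(-1)^{r(r-1)/2}$. We have $\kappa=\sum s_\lambda(x)s_{\lambda^\vee}(y)$, summed over pairs of complementary partitions in the $r\times(k-r)$ rectangle. The Cauchy–Binet formula therefore gives

$$\operatorname{Bez}=\epsilon\,\Delta(x)\Delta(y)\,\kappa.\tag{4.3}$$

We next describe $Y$ in charts. A *splitting* is a choice of complementary coordinate subspaces $W_i=A_i\oplus B_i$, of dimensions $a_i$ and $b_i$. Put $A=\bigoplus A_i$ and $B=\bigoplus B_i$. We use the same letters for the sets of weights. Regard $U$ and $U'$ for the moment as fixed $r$-dimensional spaces, and let $\mathcal N$ be the closure of the set of triples

$$A\xrightarrow{\ \chi\ }U\xrightarrow{\ g\ }U'\xrightarrow{\ \psi\ }B$$

such that $g$ is invertible and each block $\psi_ig\chi_i:A_i\to B_i$ is zero.

As $a_i+b_i=r$, the $i$-th block is zero exactly when there is an $a_i$-plane $F_i\subset U$ with $\operatorname{im}\chi_i\subset F_i$ and $gF_i\subset\ker\psi_i$. For a general triple $F_i$ is unique. Hence $\mathcal N$ is irreducible of dimension $r^2+\sum(r^2-a_ib_i)$. Let $\mathcal N^\circ$ be its open subset where $\chi$ is onto and $\psi$ is injective.

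**Lemma 4.4.** *If $\dim A=d$, the part of $Y$ on which $\Lambda_0$ is the graph of a map $\varphi:A\to B$ is isomorphic, equivariantly for the torus, to*

$$\bigoplus_i\operatorname{Hom}(A_i,B_i)\ \times\ \mathcal N^\circ/(GL(U)\times GL(U')).$$

*Proof.* In this chart $\bar\theta=\theta\varphi-\varphi\theta$, whose block from $A_i$ to $B_j$ is $(p_j-p_i)\varphi_{ji}$. Thus $\varphi$ amounts to its own diagonal blocks together with an arbitrary matrix $\bar\theta$ whose diagonal blocks vanish. Writing $\bar\theta=\psi g\chi$, we see that the displayed variety is the closure, in this chart of the flag variety, of the set of flags $(\ker\bar\theta,\Lambda_0,\Lambda_0+\theta\Lambda_0)$ with $\bar\theta$ of rank $r$. It is irreducible of dimension $(n-1)r^2$, and it contains the part of $Y$ in question.

It remains to see that this part is nonempty. We need the kernel of $\widetilde E(-\infty)\to\bigoplus A_i$ to have no cohomology. This is an open condition on the irreducible stack of framed bundles, and it is satisfied by a suitable elementary modification of $\mathcal O(-1)^r$. $\square$

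### §4.2 Complete collineations

Choose bases $e_j$ of $U$ and $e'_j$ of $U'$, with weights $y_j$ and $x_j$. For each $i$ define

$$\nu_i=\sum_{|J|=a_i}\frac{\det\bigl(\prod_{l<j}(y_l-w)\bigr)_{w\in A_i,\,j\in J}}{(-1)^{a_i(a_i-1)/2}\Delta(A_i)}\cdot\frac{\det\bigl(\prod_{l<j}(w-x_l)\bigr)_{w\in B_i,\,j\notin J}}{\Delta(B_i)},\tag{4.5}$$

where $J$ runs over subsets of $\{1,\dots,r\}$. Let $\operatorname{Sym}$ denote the average over independent permutations of the $x$'s and of the $y$'s.

**Proposition 4.6.** *For every splitting, whatever the dimension of $A$, the equivariant class of $\mathcal N$ in the vector space of all triples is*

$$[\mathcal N]=r!^2\prod_{l,m}(x_l-y_m)\ \operatorname{Sym}\frac{\prod_i\nu_i}{\epsilon\,\Delta(x)\Delta(y)\,\mathfrak d_r}.$$

*In particular, the right side is a polynomial.*

*Proof.* Let $\mathcal H\to\operatorname{Hom}(U,U')$ be the affine version of the space of complete collineations [Va], obtained by blowing up in turn the loci of rank at most $0,1,\dots,r-2$. It is smooth. It is covered by the $r!^2$ charts obtained, by permuting the two bases, from

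$$g=n_-\cdot\operatorname{diag}(t_1,\ t_1t_2,\ \dots,\ t_1\cdots t_r)\cdot n_+,$$

where $n_-$ and $n_+$ are lower and upper unitriangular. The coordinates of this chart have weights $x_j-x_l$ and $y_l-y_j$ for $l<j$, and $\delta_j-\delta_{j-1}$. Its only fixed point is therefore the origin $o$, with Euler class $\epsilon\Delta(x)\Delta(y)\mathfrak d_r$.

Put $P=\prod G(a_i,U)$ and $P'=\prod G(a_i,U')$. Let $\Sigma\subset\mathcal H\times P\times P'$ be the closure of the set of points $(g,(F_i),(F'_i))$ with $g$ invertible and $F'_i=gF_i$. The vector bundle

$$\bigoplus_i\bigl(\operatorname{Hom}(A_i,F_i)\oplus\operatorname{Hom}(U'/F'_i,B_i)\bigr)\tag{4.7}$$

over $\Sigma$ maps properly and birationally to $\mathcal N$. By the localization formula on $\mathcal H$, it suffices to prove the following: the bundle (4.7), taken over the Gysin restriction of $[\Sigma]$ to $o$, pushes forward to the class $\prod\nu_i$ on $\operatorname{Hom}(A,U)\times\operatorname{Hom}(U',B)$.

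Let $X_J$ be the closure of the cell of subspaces of $U$ having a basis of the form $e_j+\sum_{l>j}*\,e_l$, $j\in J$. Let $X^J$ be the opposite Schubert variety, consisting of the $|J|$-planes $F'\subset U'$ such that

$$\dim\bigl(F'\cap\langle e'_1,\dots,e'_j\rangle\bigr)\ge|J\cap[1,j]|\quad\text{for all }j.$$

We claim that the fiber $\Sigma_o$ lies in the union of the varieties $\prod_i(X_{J_i}\times X^{J_i})$.

Suppose that $g\to o$, $F\to F_\infty$ and $gF\to F'_\infty$, and let $J$ index the cell containing $F_\infty$. Since $n_\pm\to1$, we may suppose that $g$ is diagonal. For each $j$, choose subspaces of the $F$'s of dimension $|J\cap[1,j]|$ whose limit projects injectively to the first $j$ coordinates. The last $r-j$ diagonal entries of $g$ become negligible against each of the first $j$. Along a subsequence, the images of these subspaces under $g$ therefore tend to a subspace of $\langle e'_1,\dots,e'_j\rangle$. Hence $F'_\infty\in X^J$, which proves the claim.

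The varieties $\prod(X_{J_i}\times X^{J_i})$ are irreducible of dimension $\dim P$. The equivariant Gysin restriction of $[\Sigma]$ is thus an integer combination of their classes. Nonequivariantly it is the class of the graph of any invertible $g$, that is, the class of the diagonal of $P$. By Poincaré duality for Schubert classes, all the coefficients equal one.

Finally, $\operatorname{Hom}(A_i,F)$ over $X_J$ maps birationally onto a Schubert degeneracy locus in $\operatorname{Hom}(A_i,U)$. By the formula of Kempf and Laksov [K-L], written as a ratio of alternants, its class is the first factor in (4.5). The annihilator of $F'\in X^J$ runs over the variety $X_{J^c}$ for the dual basis. The same formula, applied to the transpose of $\psi_i$, gives the second factor. $\square$

### §4.3 Localization

Define

$$\Psi(w_i)=\frac1{\Delta(w_i)}\det\left(\frac{w^k}{\prod_{l\ge j}(w-x_l)}-\frac q{\prod_{l\ge j}(w-y_l)}\right)_{w\in w_i,\ 1\le j\le r}.\tag{4.8}$$

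By linearity in the rows, $\Psi(w_i)=\sum_{A_i}q^{a_i}\Psi_{A_i}$, where the rows $w\in B_i$ take the first term and the rows $w\in A_i$ take the second. Laplace expansion along the rows in $A_i$ gives

$$\Psi_{A_i}=\frac{(-1)^{(r-1)a_i}\ \nu_i\prod_{w\in B_i}w^k}{e(\operatorname{Hom}(A_i,B_i))\ \prod_{l,\,w\in A_i}(y_l-w)\ \prod_{l,\,w\in B_i}(w-x_l)}.\tag{4.9}$$

To check the sign, put the rows of $A_i$ first. The Laplace sign of a set $J$ of columns is then $(-1)^{\sum_{j\in J}j-a_i(a_i+1)/2}$, and $-1/\prod_{l\ge j}(w-y_l)=(-1)^{r-j}/\prod_{l\ge j}(y_l-w)$.

For each splitting set

$$I_A=\frac{\operatorname{Bez}\cdot\prod_i\Psi_{A_i}}{\mathfrak d_r\prod_lx_l^k}.$$

Combining (4.3), (4.9) and Proposition 4.6, we find

$$\operatorname{Sym}I_A=\frac{(-1)^{(r-1)\dim A}\ [\mathcal N]\ \kappa\ \Delta(x)^2\Delta(y)^2\prod_{w\in B}w^k}{r!^2\prod_ie(\operatorname{Hom}(A_i,B_i))\prod_lx_l^k\prod_{l,m}(x_l-y_m)\prod_{l,\,w\in A}(y_l-w)\prod_{l,\,w\in B}(w-x_l)}.\tag{4.10}$$

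**Proposition 4.11.** *Give the weights distinct nonzero complex values. Then*

$$Z=(-1)^{r+(r-1)d}\sum_{\dim A=d}\ \oint_{x\in B}\oint_{y\in A}\operatorname{Sym}I_A,$$

*where each variable runs over small circles around the indicated weights.*

*Proof.* The torus has finitely many fixed points on $Y$. So (4.2) is the sum of the values of the integrand at these points, weighted by the equivariant multiplicities of $Y$ [Bn1, §4]. A fixed flag is given by a splitting with $\Lambda_0=A$, together with $r$-element subsets $y\subset A$ and $x\subset B$.

By Lemma 4.4, near such a flag $Y$ is a subvariety of class $[\mathcal N]$ in the bundle $\bigoplus\operatorname{Hom}(A_i,B_i)\oplus\operatorname{Hom}(U,U')$ over $G(d-r,A)\times G(r,B)$. The multiplicity is therefore

$$\frac{[\mathcal N]}{\prod_ie(\operatorname{Hom}(A_i,B_i))\prod_{l,m}(x_l-y_m)\prod_{l,\,w\in A\setminus y}(y_l-w)\prod_{l,\,w\in B\setminus x}(w-x_l)},$$

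and the integrand is $\kappa\prod_{w\in B\setminus x}w^k$. Their product is $(-1)^{r+(r-1)d}$ times the sum of the residues of (4.10) at the $r!^2$ orderings of $x$ and $y$. Residues at which two variables take the same value vanish, because of the factors $\Delta(x)$ and $\Delta(y)$. $\square$

## 5. Intersection numbers

### §5.1 Moving the contours

We now prove Theorem 1.6 (i). Take the weights to be distinct points of the unit circle.

*Step 1: the $y$ contours.* By (4.10), the poles of $\operatorname{Sym}I_A$ in $y_m$ are simple and lie at the weights in $A$ and at the $x_l$. The contour around $A$ is therefore a large circle minus small circles around the $x_l$. Suppose that $c=r-a$ of the $y$'s take residues at $x$'s. These $x$'s must be distinct, because of the factor $\Delta(y)$. There are $\binom rc^2c!$ such choices, each with sign $(-1)^c$. By symmetry, each contributes the same as the choice $y_1=x_1,\dots,y_c=x_c$.

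Among the $r!^2$ terms of $\operatorname{Sym}I_A$, only those in which both $x_1$ and $y_1$ stay in the first position have a pole along $y_1=x_1$. Moreover, $\operatorname{Res}_{y_1=x_1}\mathfrak d_r^{-1}=-\mathfrak d_{r-1}^{-1}$. Repeating this for $y_2,\dots,y_c$ shows that the iterated residue is $(-1)^c(a!/r!)^2\,I_{A,a}$, where

$$I_{A,a}=\operatorname{Sym}_a\frac{\operatorname{Bez}\cdot\prod_i\Psi_{A_i}}{\mathfrak d_a\prod_lx_l^k}\qquad(y_l=x_l\text{ for }l\le c).$$

Here $\operatorname{Sym}_a$ averages over permutations of the last $a$ of the $x$'s and of the last $a$ of the $y$'s. Therefore

$$Z=(-1)^{r+(r-1)d}\sum_{a=0}^r\frac1{c!}\ [q^d]\oint_{|y_{c+j}|=R^j}\ \sum_Aq^{\dim A}\oint_{x\in B}I_{A,a},\tag{5.1}$$

where $A$ now runs over all splittings.

*Step 2: the sum over splittings.* Consider the power series in $q$

$$\eta(z)=\Bigl(1-qz^{-k}\prod_{j>c}\frac{z-x_j}{z-y_j}\Bigr)^{-1}.$$

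We claim that

$$\sum_Aq^{\dim A}\oint_{x\in B}I_{A,a}=\oint_{x\in W}\ \prod_{l\le c}\eta(x_l)\sum_Aq^{\dim A}I_{A,a},\tag{5.2}$$

where on the right each $x_l$ encircles all the weights.

Taking the residue of Step 1 in (4.10) shows that $I_{A,a}$ has, near the weights, only simple poles along the hyperplanes $x_l=w$. It also shows that $I_{A,a}$ vanishes along $x_l=x_m$ for $l\neq m$. Both sides of (5.2) are thus sums of residues at $r$-tuples of distinct weights. For a given tuple, the left side keeps only the splittings for which these weights lie in $B$.

If $l>c$, only the splittings with $w\in B$ have a pole at $x_l=w$, so nothing is lost. If $l\le c$, the pole of (4.8) at $x_l=w$ comes from the row $w$ and the columns $j\le l$. The entries there are

$$\left(\frac{w^k}{\prod_{m>c}(w-x_m)}-\frac q{\prod_{m>c}(w-y_m)}\right)\frac1{\prod_{j\le m\le c}(w-x_m)}.$$

Requiring $w\in B$ means keeping only the first term in the bracket. The bracket does not depend on $j$, so this multiplies the residue by $\eta(w)$. This proves (5.2).

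The sum on the right of (5.2) replaces $\prod\Psi_{A_i}$ by $\prod\Psi(w_i)$. The coefficients of $\eta$ have poles only at $0$ and at the large $y_j$. We may therefore take the contour for each $x_l$ to be the circle $|x_l|=2$ minus the circle $|x_l|=\frac12$. The contours no longer depend on the weights, and by continuity the resulting formula for $Z$ holds for all weights on the unit circle.

*Step 3: integration over $G^n$.* For a symmetric polynomial $h$ in $w=(w_1,\dots,w_r)$,

$$\int_Gh=\frac\epsilon{r!}\oint_{|w_m|=1}\frac{h\,\Delta(w)^2}{\prod_mw_m^k}.$$

We use this in (4.1) and perform the integrals over the weights first. We have $\epsilon\Delta(w)s_\lambda(w)=\det(w_l^{\lambda_m+r-m})$, and $\Delta(w)\Psi(w)$ is the determinant in (4.8). By the integral form of the Cauchy–Binet formula, the $i$-th integral replaces $s_{\lambda^i}(w_i)\Psi(w_i)$ by $\Phi_{\lambda^i}$.

At $q=0$, and for distinct $x_l$, every column of (1.3) is a combination of the vectors $(x_l^{\lambda_m+r-m})_m$ with $|x_l|<1$. If some $x_l$ lies on the outer circle, there are fewer than $r$ such vectors, and so every $\Phi_{\lambda^i}$ is divisible by $q$. As $n>d$, these parts of the contour contribute nothing to the coefficient of $q^d$.

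There remains the part on which all $|x_l|=\frac12$. Its orientation cancels the sign $(-1)^r$ in (5.1). This contour is symmetric, so the average over the $x$'s may be dropped. The average over the $y$'s becomes the average over the orderings of their radii. The $a$-th term is now exactly (1.4), and the theorem is proved for $n>d$.

*Step 4: removing the extra points.* Start with any $n$, and add $t$ points with empty partitions. At $q=0$ the matrix defining $\Phi_\emptyset$ is unitriangular, so $\Phi_\emptyset=1+O(q)$. Each coefficient of $\Phi_\emptyset^{\,t}$ is then a polynomial in $t$, and hence so is $\sum T_a$. This polynomial equals $N_d$ for all large $t$, and therefore also for $t=0$. This completes the proof of Theorem 1.6. $\square$

### §5.2 Computations

We first verify (1.5). If $a=0$, all poles of the second term in (1.3) lie inside the unit circle, and that term is $O(w^{-2})$ at infinity. It therefore contributes nothing, and $\Phi_\lambda=s_\lambda(x)$. For small $q\neq0$ the integrand of (1.4) has simple poles where all $x_l^k=q$. At such a point $\operatorname{Bez}$ equals $\prod kx_l^{k-1}$ if the $x_l$ are distinct, and it vanishes otherwise. This gives (1.5).

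For $a\ge1$, expand the integrand in powers of the $x$'s, and consider the total degree in the remaining $y$'s. Only terms of degree $-a$ contribute. The degrees of the factors are bounded as follows:

* $\operatorname{Bez}$ has degree at most $(k-1)+\dots+(k-a)$, and $\mathfrak d_a^{-1}$ has degree at most $-a$;
* each power of $q$ taken from the denominator lowers the degree by at least $a$;
* each power of $q$ taken from $\Phi_\lambda$ lowers it by at least $k-r+1-\lambda_1\ge1$, as one sees by evaluating the second term of (1.3) by the residues outside the unit circle.

In particular,

$$T_a=0\qquad\text{if }a\ge1\text{ and }d>ak-a(a+1)/2.\tag{5.3}$$

So Theorem 1.6 reduces to the Vafa–Intriligator formula in large degree.

**Calculation 5.4.** *For maps of degree $d\ge2$ to $\mathbb P^{k-1}$, with linear conditions of codimensions $\lambda^i$,*

$$N_d=k-\sum_{|J|=d}\max\Bigl(0,\ k-\sum_{i\notin J}\lambda^i\Bigr),$$

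*where $J$ runs over subsets of $\{1,\dots,n\}$.*

*Proof.* Here $T_0=k$ and $\Phi_\lambda=x^\lambda+qy^{\lambda-k}$. The rest of the integrand of $T_1$ is $(x^k-y^k)/\bigl(x^k(x-y)^2\bigr)$, whose polar part at $x=0$ is $-\sum_{j<k}(j+1)x^{j-k}y^{k-j-2}$. Taking $q$ from the factors indexed by $J$ selects $j+1=k-\sum_{i\notin J}\lambda^i$. $\square$

*Proof of Theorem 1.7.* The first line of the formula is $T_0$, by equation (5.13) of [B-D-W]. The partitions are $(1)$ and $(1,1)$, so each power of $q$ taken from a $\Phi_\lambda$ lowers the degree by at least $k-2$. Since $d(k-2)>2k-3$, we have $T_2=0$.

In $T_1$, taking even one power of $q$ from the $\Phi_\lambda$ gives a total loss of at least $(k-2)+(d-1)>k-1$. So all powers of $q$ come from the denominator. Write $z=x_1=y_1$, $x=x_2$, $y=y_2$ and $b(u,v)=(u^k-v^k)/(u-v)$. Then

$$T_1=-\oint\frac{\bigl(kz^{k-1}b(x,y)-b(x,z)b(z,y)\bigr)(z-x)^d(x+z)^{kd-2m}(xz)^m}{(y-x)(y-z)^d\,x^k\,z^{k(d+1)}}.$$

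In the integral over $y$, only the term $y^k$ in the numerators of $b(x,y)$ and $b(z,y)$ matters. The result is a homogeneous Laurent polynomial in $x$ and $z$, so we may put $z=1$. The two integrals which occur are

$$\oint\frac{y^k}{(y-x)^2(y-1)^d}=\sum_{j=0}^{k-d-1}(j+1)\binom{k-2-j}{d-1}x^j,$$

$$\oint\frac{y^k}{(y-x)(y-1)^{d+1}}=\sum_{j=0}^{k-d-1}\binom{k-1-j}{d}x^j.$$

Since $b(x,1)\equiv(1-x)^{-1}$ modulo $x^k$, the residue at $x=0$ is the second line of the formula. $\square$

Finally, we give an example in which the last residue is needed.

**Calculation 5.5.** *There are exactly four maps of degree four from $C$ to $G(2,4)$ which take prescribed general values at four given points.*

*Proof.* Here $T_0=6$, and $T_1=0$ by (5.3). For $a=2$ we have

$$\Phi_{(2,2)}=x_1^2x_2^2+q\Bigl(-\frac{x_1+x_2}{y_2}+\frac{x_1^2+x_1x_2+x_2^2}{y_2^2}-\frac{x_2^2}{y_1y_2}+\frac{x_2^3(y_1+y_2)}{y_1^2y_2^2}\Bigr)+\frac{q^2}{y_1^2y_2^2}.$$

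By degree in $x$, only the fourth power of the middle term contributes to (1.4). Integration over $x_1$ and $x_2$ leaves

$$\frac6{y_2^2}-\frac{4y_1}{y_2^2(y_1-y_2)}.$$

Its average over the two orderings of $y_1,y_2$ is $y_1^{-2}-2(y_1y_2)^{-1}+y_2^{-2}$. Thus $T_2=-2$ and $N_4=4$. $\square$

This last number can be confirmed directly. In the Plücker embedding the image of the map spans at most a $\mathbb P^3$, which must be the span of the four given values. That $\mathbb P^3$ meets $G(2,4)$ in a smooth quadric $\mathbb P^1\times\mathbb P^1$. Neither projection of the map can have degree zero or one, so the bidegree is $(2,2)$. By Calculation 5.4 there are two choices for each projection, and hence four maps.
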